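\documentclass[reqno,letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\M{\mathbb M}
\def\U{\mathbb U}
\def\GL{\mathbb{GL}}
\def\A{\mathscr A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\mx}[1]{\mathbf{#1}}
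\newcommand{\nn}[1]{\left|\kern-0.25ex\left|\kern-0.25ex\left|#1\right|\kern-0.25ex\right|\kern-0.25ex\right|}

\begin{document}

\title{A Short Proof of the Strong Convergence\\ of Unitary Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collins, Dahlqvist, and Kemp proved that Brownian motion on the unitary group $\U_N$ converges strongly to the free unitary Brownian motion, jointly with any independent strongly convergent family of matrices. We give a short proof. Measured by the $2N$th moment of the operator norm, matrix It\^o integrals obey a bound that does not depend on $N$. The Euler scheme therefore converges uniformly in $N$, and the theorem follows from the result on Gaussian matrices that the original proof also uses. Separately, and without that result, we recover the absence of outlier eigenvalues: the moment estimate behind it follows, with the optimal constant, from one application of It\^o's formula. We close with an application to the general linear group.
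\end{abstract}

\tableofcontents

\section{Introduction}\label{s.intro}

The subject of this paper is the large-$N$ behavior, in operator norm, of the Brownian motion $(U^N_t)_{t\ge0}$ on the unitary group $\U_N$. We write $\M_N$ for the complex $N\times N$ matrices, $\|\cdot\|$ for the operator norm, and $\tr=\frac1N\Tr$. Precise definitions are collected in Section \ref{s.background}.

Biane \cite{Biane} identified the limit of this process as the free unitary Brownian motion $(u_t)_{t\ge0}$. In particular, if $\nu_t$ is the spectral measure of $u_t$ on the unit circle $\U_1$, then
\begin{equation}\label{e.bulk}
\lim_{N\to\infty}\tr f(U^N_t)=\int_{\U_1}f\,d\nu_t\quad a.s.,\qquad f\in C(\U_1).
\end{equation}
For $t<4$ the support of $\nu_t$ is a proper arc, and \eqref{e.bulk} leaves room for $o(N)$ eigenvalues far from it. Collins, Dahlqvist, and Kemp showed that there are none. Here is their ``hard edge'' theorem, in which $d_H$ is the Hausdorff distance.

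\begin{theorem}[{\cite[Theorem 1.1]{CDK}}]\label{t.edge}
For every $t\ge0$, almost surely $d_H(\spec(U^N_t),\supp\nu_t)\to0$ as $N\to\infty$.
\end{theorem}

They derived it from the bound $t^2n^4/N^2$ on the error in the $n$th moment \cite[Theorem 1.3]{CDK}. We obtain that bound in a sharper form.

\begin{theorem}\label{t.moment}
For all $t\ge0$ and all integers $N,n\ge1$,
\[ \left|\E\tr[(U^N_t)^n]-\int_{\U_1}w^n\,\nu_t(dw)\right|\le\frac{t^2n^2(n^2-1)}{24N^2}. \]
\end{theorem}

\noindent Both results are proved in Section \ref{s.edge}. The main theorem of \cite{CDK} goes further, to several times and several matrices. It is phrased in terms of \emph{strong convergence}, that is, almost sure convergence of the traces and of the norms of all noncommutative polynomials.

\begin{theorem}[{\cite[Theorem 1.4]{CDK}}]\label{t.main}
Suppose that the tuple $\mx A^N=(A^N_1,\dots,A^N_n)$ of random matrices in $\M_N$ is independent of $(U^N_t)_{t\ge0}$ and converges strongly to $\mx a=(a_1,\dots,a_n)$. If $(u_t)_{t\ge0}$ is a free unitary Brownian motion that is free from $\mx a$, then for all $t_1,\dots,t_k\ge0$ the tuple $(\mx A^N,U^N_{t_1},\dots,U^N_{t_k})$ converges strongly to $(\mx a,u_{t_1},\dots,u_{t_k})$.
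\end{theorem}

\noindent Our proof of Theorem \ref{t.main} is Section \ref{s.strong}. It does not use Section \ref{s.edge}, and it yields Theorem \ref{t.edge} a second time.

The proof in \cite{CDK} has three stages. The moment bound is obtained by interpolating between $\U_{2N}$ and $\U_N\times\U_N$, with Schur--Weyl duality and Duhamel expansions of two covariances. The hard edge is deduced from it. Finally, the eigenvalues of each increment of $U^N$ are matched with those of a Gaussian unitary ensemble ($\mathrm{GUE}^N$), so that Male's theorem on Gaussian matrices (Theorem \ref{t.Male} below) applies. Later, Banna, Capitaine, and C\'ebron \cite{BCC} proved strong convergence for a family of Brownian motions on $\GL_N$ that includes $U^N$, using a multiplicative interpolation and a variance estimate. For a single time, Adhikari and Landon \cite{AL} proved rigidity estimates, much finer than Theorem \ref{t.edge}, by the method of characteristics.

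We keep Male's theorem and dispense with the rest. The Euler scheme for the stochastic differential equation of $U^N$ is a polynomial in independent $\mathrm{GUE}^N$s, so it converges strongly when the step size $\delta$ is fixed. The difficulty is to exchange the limits $\delta\to0$ and $N\to\infty$. For this we use the norm $(\E\|\cdot\|^{p})^{1/p}$ with $p=2N$. With this exponent, a union bound over a net of the unit sphere of $\C^N$ costs only a constant factor, while the factor $\sqrt p$ in the scalar martingale inequality is cancelled by the variance $1/N$ of the noise. The textbook error analysis of the Euler scheme then becomes uniform in $N$.

The idea of approximating by such products is not new, and two papers are especially close. Driver, Hall, Ho, Kemp, Nemish, Nikitopoulos, and Parraud \cite{Lima} prove that the scheme converges in operator norm for free multiplicative Brownian motion; the free half of Proposition \ref{p.Euler} is the unitary version of their result. For matrices, their constants diverge with $N$. Brailovskaya, Cook, Kemp, and Parraud \cite{BCKP} prove convergence uniformly in $N$ in the tracial $L^p$ norms, and bound the operator norm error of a single step through a $1/N^2$-expansion of high moments. What we add is Lemma \ref{l.Ito}, a matrix counterpart of an inequality of Biane and Speicher \cite{BS}. Its two ingredients are classical: the net argument \cite[Chapter 4]{Vershynin} and Zakai's moment inequality \cite{Zakai}.

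Since Theorem \ref{t.edge} is proved in \cite{CDK} without Male's theorem, we prove it in Section \ref{s.edge} without Male's theorem as well. In Section \ref{s.GL} we apply the argument of Section \ref{s.strong} to $\GL_N$.

\section{Background}\label{s.background}

This section fixes notation and states the results that we quote.

\subsection{Brownian motion on $\U_N$}

Let $X=X^N$ be the standard Brownian motion on the Hermitian matrices in $\M_N$, for the inner product $N\Tr(BC)$. Its increments are independent, and $(X_t-X_s)/\sqrt{t-s}$ is a $\mathrm{GUE}^N$. The covariations $dX_{ab}\,dX_{cd}=\frac1N\delta_{ad}\delta_{bc}\,dt$ give the It\^o rules
\begin{equation}\label{e.rules}
dX\,B\,dX=(\tr B)\,I\,dt,\qquad \Tr(B\,dX)\Tr(C\,dX)=\tr(BC)\,dt.
\end{equation}
The {\bf unitary Brownian motion} $U=U^N$ is the $\U_N$-valued solution of
\begin{equation}\label{e.SDE}
dU_t=iU_t\,dX_t-\tfrac12U_t\,dt,\qquad U_0=I.
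\end{equation}
One recovers $X$ from $U$ by $dX_t=-iU_t^*\,dU_t-\frac i2I\,dt$. Hence anything independent of $U$ is independent of $X$.

In Section \ref{s.edge} only, we use the Poincar\'e inequality for the heat kernel \cite[Theorem 4.7.2]{BGL}: for smooth $F\colon\U_N\to\R$,
\begin{equation}\label{e.Poincare}
\Var F(U_t)\le t\,\E|\nabla F(U_t)|^2.
\end{equation}
The gradient refers to the metric induced by the inner product above. The inequality applies because this metric is bi-invariant, and so has nonnegative Ricci curvature.

\subsection{Noncommutative distributions and strong convergence}

Limits are taken in a $W^*$-probability space $(\A,\tau)$, where $\tau$ is a faithful normal tracial state. A {\bf $*$-polynomial} is a noncommutative polynomial in some variables and their adjoints, and the {\bf $*$-distribution} of a tuple $\mx a$ in $\A$ is the map $P\mapsto\tau(P(\mx a))$ on $*$-polynomials. It determines all the norms $\|P(\mx a)\|$, since $\|b\|=\lim_m\tau((b^*b)^m)^{1/2m}$.

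\begin{definition}
A tuple $\mx A^N$ of random matrices in $\M_N$ {\bf converges strongly} to $\mx a$ if, almost surely, $\tr P(\mx A^N)\to\tau(P(\mx a))$ and $\|P(\mx A^N)\|\to\|P(\mx a)\|$ for every $*$-polynomial $P$.
\end{definition}

\noindent (In \cite{CDK}, adjoints are listed among the variables when they are wanted. We always include them. The hypothesis on $\mx A^N$ must be read in this way, there as here, for the next theorem to apply.) Haagerup and Thorbj{\o}rnsen \cite{HT} proved that independent $\mathrm{GUE}^N$s converge strongly, and Male extended their result as follows.

\begin{theorem}[{\cite[Theorem 1.6]{Male}}]\label{t.Male}
Suppose that $\mx A^N$ converges strongly to $\mx a$, and that $\mx S^N$ is a finite family of independent $\mathrm{GUE}^N$s, independent of $\mx A^N$. Then $(\mx A^N,\mx S^N)$ converges strongly to $(\mx a,\mx s)$, where $\mx s$ is a free family of standard semicircular elements, free from $\mx a$.
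\end{theorem}

\subsection{Free stochastic integrals and free unitary Brownian motion}

A {\bf free additive Brownian motion} is a selfadjoint process $(x_t)_{t\ge0}$ in $\A$, with $x_0=0$, whose increment $x_t-x_s$ is centered semicircular of variance $t-s$ and free from the past up to time $s$. Integrals of adapted, piecewise norm-continuous processes satisfy the Biane--Speicher inequality \cite[Theorem 3.2.1]{BS}:
\begin{equation}\label{e.BS}
\left\|\int_0^tb_s\,dx_s\right\|^2\le8\int_0^t\|b_s\|^2\,ds.
\end{equation}
The {\bf free unitary Brownian motion} \cite{Biane} is the norm-continuous, unitary-valued solution of
\begin{equation}\label{e.fSDE}
du_t=iu_t\,dx_t-\tfrac12u_t\,dt,\qquad u_0=1,
\end{equation}
or any process with the same $*$-distribution.

\section{The Hard Edge of the Spectrum}\label{s.edge}

We first recall why Theorem \ref{t.moment} implies Theorem \ref{t.edge}. This short step is the argument of \cite[Section 3.1]{CDK}, of a type going back to \cite{HT}. The new part is the proof of Theorem \ref{t.moment} that follows it.

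\subsection{The proof of Theorem \ref{t.edge}}

\begin{proof}[Proof of Theorem \ref{t.edge} from Theorem \ref{t.moment}]
By complex conjugation, Theorem \ref{t.moment} holds for all $n\in\Z$. So if $g\in C^\infty(\U_1)$ vanishes on $\supp\nu_t$, its Fourier expansion gives
\begin{equation}\label{e.smooth}
|\E\tr g(U_t)|\le\frac{t^2}{N^2}\sum_{n\in\Z}n^4|\hat g(n)|=O(N^{-2}).
\end{equation}
Given $\epsilon>0$, choose a smooth $f\ge0$ that vanishes near $\supp\nu_t$ and equals $1$ at all points at distance $\ge\epsilon$ from it. The function $F(U)=\Tr f(U)$ has $|\nabla F(U)|^2=\tr[f'(U)^2]$, where $f'$ is the angular derivative. By \eqref{e.Poincare}, and by \eqref{e.smooth} for $f$ and $(f')^2$,
\[ \P(F(U_t)\ge1)\le\E[F(U_t)^2]\le\big(N\,\E\tr f(U_t)\big)^2+t\,\E\tr[f'(U_t)^2]=O(N^{-2}). \]
By the Borel--Cantelli lemma, almost surely every eigenvalue lies within $\epsilon$ of $\supp\nu_t$ for large $N$. Conversely, cover $\supp\nu_t$ by finitely many open arcs of length $\epsilon$ that meet it. By \eqref{e.bulk}, almost surely each of them contains an eigenvalue for large $N$.
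\end{proof}

\subsection{The proof of Theorem \ref{t.moment}}

Write $[z^n]g$ for the $n$th Taylor coefficient of $g$ at $0$, and let $\kappa(z)=z/(1-z)^2=\sum_{j\ge1}jz^j$. We need a consequence of the positivity of the Fej\'er kernel.

\begin{lemma}\label{l.Fejer}
If $g$ is analytic with $|g|\le1$ in the unit disk, and $|\lambda|=1$, then $\big|[z^n]\,g(z)\kappa(\lambda z)^2\big|\le(n^3-n)/6$.
\end{lemma}

\begin{proof}
After a rotation of $z$ we may take $\lambda=1$. For $m\ge1$,
\[ [z^m]\,g\kappa=\sum_{j=0}^{m-1}(m-j)\,[z^j]g=\lim_{\rho\uparrow1}\int_0^{2\pi}g(\rho e^{i\theta})\Big|\sum_{j=0}^{m-1}e^{ij\theta}\Big|^2\,\frac{d\theta}{2\pi} \]
has modulus at most $m$. Hence $|[z^n]\,g\kappa^2|\le\sum_{m=1}^{n-1}m(n-m)=(n^3-n)/6$.
\end{proof}

The Herglotz transform of $\nu_t$ solves a complex Burgers equation \cite{Biane}, and that of $U_t$ solves the same equation with a noise term; this is also the starting point of \cite{AL}. We apply It\^o's formula to the expression that Lagrange inversion gives for the $n$th coefficient of a solution of the noiseless equation.

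\begin{proof}[Proof of Theorem \ref{t.moment}]
For $|z|<1$, put $R_s=(I-zU_s)^{-1}$ and
\[ h_s(z)=\tr R_s-\frac12=\frac12\tr\frac{I+zU_s}{I-zU_s}. \]
Since $U_s$ is unitary, $\re h_s(z)>0$. It\^o's formula reads $dR=zR\,dU\,R+z^2R\,dU\,R\,dU\,R$. Take the trace, and use \eqref{e.rules} and \eqref{e.SDE} together with $\tr(zUR)=h-\frac12$ and $\tr(zUR^2)=z\partial_zh$. The result is
\begin{equation}\label{e.Burgers}
dh_s=i\tr[\kappa(zU_s)\,dX_s]-h_s\,z\partial_zh_s\,ds,\qquad (dh_s)^2=-\frac1{N^2}\tr[\kappa(zU_s)^2]\,ds.
\end{equation}
Define the entire functions
\[ \phi(r,h)=\int_0^he^{-ry}\,dy,\qquad\psi(r,h)=\int_0^hye^{-ry}\,dy=-\partial_r\phi(r,h), \]
and let $r=n(t-s)$ for $0\le s\le t$. Since $e^{-rh_s}h_s\,z\partial_zh_s=z\partial_z[\psi(r,h_s)]$, It\^o's formula and \eqref{e.Burgers} give
\[ \frac d{ds}\E\,\phi(r,h_s)=(n-z\partial_z)\,\E\,\psi(r,h_s)+\frac r{2N^2}\,\E\Big[e^{-rh_s}\tr[\kappa(zU_s)^2]\Big]. \]
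All the random functions here are analytic in $z$ and uniformly bounded for $|z|\le\frac12$, so we may integrate in $s$ and take the coefficient of $z^n$. This removes the first term on the right, because $[z^n](n-z\partial_z)=0$. As $\phi(0,h)=h$, we obtain
\begin{equation}\label{e.exact}
\E\tr[U_t^n]-c_n(t)=\int_0^t\frac{n(t-s)}{2N^2}\,\E\Big[[z^n]\,e^{-rh_s(z)}\tr[\kappa(zU_s)^2]\Big]\,ds,
\end{equation}
where $c_n(t)=[z^n]\,\phi\big(nt,\frac{1+z}{2(1-z)}\big)$ does not depend on $N$.

Now $|e^{-rh_s}|\le1$ in the unit disk, and $\tr[\kappa(zU_s)^2]$ is the average of $\kappa(\lambda z)^2$ over the eigenvalues $\lambda$ of $U_s$. By Lemma \ref{l.Fejer}, the right side of \eqref{e.exact} has modulus at most $\frac{nt^2}{4N^2}\cdot\frac{n^3-n}6$. Letting $N\to\infty$ and using \eqref{e.bulk} identifies $c_n(t)$ as $\int w^n\,\nu_t(dw)$.
\end{proof}

\begin{remark}
As $t\downarrow0$, the expectation on the right of \eqref{e.exact} tends to $[z^n]\kappa^2=(n^3-n)/6$. So for each $n$ and $N$ the coefficient of $t^2$ in Theorem \ref{t.moment} is the best possible.
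\end{remark}

\section{Strong Convergence}\label{s.strong}

We now prove Theorem \ref{t.main}, starting afresh from Section \ref{s.background}. For a random matrix $Z$ in $\M_N$, define the norm
\[ \nn{Z}=\big(\E\|Z\|^{2N}\big)^{1/2N}. \]

\subsection{It\^o integrals and approximation by polynomials in $\mathrm{GUE}^N$s}

In this norm, the inequality \eqref{e.BS} already holds for matrices, with a larger constant.

\begin{lemma}\label{l.Ito}
Let $K=2\cdot162^2$. For every $N$, and every progressively measurable process $H$ in $\M_N$ with $\sup_{s\le t}\nn{H_s}<\infty$,
\[ \nn{\int_0^tH_s\,dX_s}^2\le K\int_0^t\nn{H_s}^2\,ds. \]
\end{lemma}

\begin{proof}
Put $p=2N$ and $Z_s=\int_0^sH\,dX$. For unit vectors $\xi,\eta\in\C^N$, consider the real martingale $M_s=\re(\eta^*Z_s\xi)$. Since $\eta^*\,dZ_s\,\xi=\Tr(\xi\eta^*H_s\,dX_s)$, the second rule in \eqref{e.rules} gives $d\langle M\rangle_s\le\frac1N\|H_s\|^2\,ds$. By It\^o's formula and H\"older's inequality, $\mu(s)=\E M_s^p$ satisfies, for almost every $s$,
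\[ \mu'(s)\le\frac{p(p-1)}{2N}\,\E\big[M_s^{p-2}\|H_s\|^2\big]\le p\,\mu(s)^{1-2/p}\nn{H_s}^2. \]
Thus $\frac d{ds}(\mu+\epsilon)^{2/p}\le2\nn{H_s}^2$ for every $\epsilon>0$, and so
\begin{equation}\label{e.scalar}
\E\big[(\re\eta^*Z_t\xi)^p\big]\le\Big(2\int_0^t\nn{H_s}^2\,ds\Big)^{p/2}.
\end{equation}

Let $\Sigma$ be a maximal $\frac14$-separated subset of the unit sphere of $\C^N=\R^p$. Comparing volumes of balls gives $|\Sigma|\le9^p$. Choose unit vectors with $\eta^*Z_t\xi=\|Z_t\|$. Moving both to nearest points of $\Sigma$ changes this number by at most $\frac12\|Z_t\|$. Since $p$ is even, it follows that
\[ \|Z_t\|^p\le2^p\sum_{\xi,\eta\in\Sigma}(\re\eta^*Z_t\xi)^p. \]
Take expectations, apply \eqref{e.scalar} to each of the at most $81^p$ terms, and raise to the power $2/p$.
\end{proof}

For a step size $\delta>0$, define the Euler approximation
\begin{equation}\label{e.Euler}
U^{N,\delta}_t=e^{-t/2}\prod_{0\le j<t/\delta}\big(I+i(X_{(j+1)\delta\wedge t}-X_{j\delta})\big),
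\end{equation}
with $j$ increasing from left to right. Define $u^\delta_t$ by the same formula with $x$ in place of $X$. The next proof is the standard error estimate for this scheme; compare \cite{Lima}.

\begin{proposition}\label{p.Euler}
For all $N\ge1$, $T\ge0$, and $\delta>0$,
\[ \nn{U^N_T-U^{N,\delta}_T}\le e^{KT}\sqrt{K\delta}\qquad\text{and}\qquad\|u_T-u^\delta_T\|\le e^{KT}\sqrt{K\delta}. \]
\end{proposition}

\begin{proof}
Let $W_t=e^{t/2}U^N_t$ and $Y_t=e^{t/2}U^{N,\delta}_t$, and write $\underline s=\delta\lfloor s/\delta\rfloor$. By \eqref{e.SDE} and \eqref{e.Euler},
\[ W_t=I+i\int_0^tW_s\,dX_s,\qquad Y_t=I+i\int_0^tY_{\underline s}\,dX_s. \]
Since $\|W_s\|^2=e^s$, Lemma \ref{l.Ito} gives $\nn{W_s-W_{\underline s}}^2\le Ke^T\delta$ for $s\le T$. Let $D(t)=\sup_{s\le t}\nn{W_s-Y_s}^2$, which is finite because Gaussian variables have all moments. Applying Lemma \ref{l.Ito} to the integrand $(W_s-W_{\underline s})+(W_{\underline s}-Y_{\underline s})$, we find
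\[ D(t)\le2K\int_0^t\big(Ke^T\delta+D(s)\big)\,ds,\qquad t\le T. \]
Gronwall's lemma gives $D(T)\le Ke^T\delta\,e^{2KT}$, which is the first bound. For the second, repeat these lines with $x$, $\|\cdot\|$, \eqref{e.fSDE}, and \eqref{e.BS} in place of $X$, $\nn{\cdot}$, \eqref{e.SDE}, and Lemma \ref{l.Ito}, noting that $8\le K$.
\end{proof}

\subsection{Strong convergence of the process}

\begin{proof}[Proof of Theorem \ref{t.main}]
Freeness determines the joint $*$-distribution of $\mx a$ and $u$, and hence all the limiting traces and norms. Passing to a free product, we may therefore assume that $u$ solves \eqref{e.fSDE} with $x$ free from $\mx a$. Put
\[ \mx V^N=(\mx A^N,U^N_{t_1},\dots,U^N_{t_k}),\qquad\mx v=(\mx a,u_{t_1},\dots,u_{t_k}). \]
For $\delta\in\{1,\frac12,\frac13,\dots\}$, let $\mx V^{N,\delta}$ and $\mx v^\delta$ be the same tuples with each unitary replaced by its Euler approximation. Set $T=\max_jt_j$ and $C=e^{KT}\sqrt K$.

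Cut $[0,T]$ at the times $t_j$ and at the multiples of $\delta$. The normalized increments of $X^N$ over the resulting intervals are independent $\mathrm{GUE}^N$s, independent of $\mx A^N$. Each $U^{N,\delta}_{t_j}$ is a fixed polynomial in them, and $u^\delta_{t_j}$ is the same polynomial in the normalized increments of $x$. By Theorem \ref{t.Male},
\begin{equation}\label{e.fixed.delta}
\mx V^{N,\delta}\text{ converges strongly to }\mx v^\delta.
\end{equation}
Next, by Proposition \ref{p.Euler} and Markov's inequality,
\[ \P\big(\|U^N_{t_j}-U^{N,\delta}_{t_j}\|>2C\sqrt\delta\big)\le4^{-N}. \]
This is summable. So almost surely, for each $\delta$ and all large $N$, corresponding components of $\mx V^N$ and $\mx V^{N,\delta}$ differ in norm by at most $2C\sqrt\delta$. Those of $\mx v$ and $\mx v^\delta$ differ by at most $C\sqrt\delta$. Since $\|A^N_i\|\to\|a_i\|$, all components of the four tuples eventually have norm at most $1+2C+\max_i\|a_i\|$.

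On tuples obeying this bound, a $*$-polynomial $P$ is Lipschitz for the operator norm, with a constant $L$ that depends on neither $N$ nor $\delta$. Together with \eqref{e.fixed.delta}, this gives, almost surely,
\[ \limsup_{N\to\infty}\big|\|P(\mx V^N)\|-\|P(\mx v)\|\big|\le3LC\sqrt\delta,\qquad
\limsup_{N\to\infty}\big|\tr P(\mx V^N)-\tau(P(\mx v))\big|\le3LC\sqrt\delta. \]
Let $\delta\to0$.
\end{proof}

\begin{remark}
By the Weierstrass theorem, Theorem \ref{t.main} implies both \eqref{e.bulk} and $\|f(U^N_t)\|\to\|f(u_t)\|$ for $f\in C(\U_1)$. The choice $f=\dist(\,\cdot\,,\supp\nu_t)$ excludes outliers, which proves Theorem \ref{t.edge} again.
\end{remark}

\section{Application to the General Linear Group}\label{s.GL}

Unitarity entered the proof of Theorem \ref{t.main} only as an a priori norm bound. The same argument therefore recovers the strong convergence theorem of \cite{BCC}. Let $X,\tilde X$ be independent Hermitian Brownian motions, let $\alpha,\beta\in\C$ and $\zeta=\alpha^2+\beta^2$, and let $G=G^N$ solve
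\begin{equation}\label{e.GL}
dG_t=G_t(\alpha\,dX_t+\beta\,d\tilde X_t)+\tfrac\zeta2G_t\,dt,\qquad G_0=I.
\end{equation}
Let $g$ solve the same equation, driven by two freely independent free additive Brownian motions $x,\tilde x$.

\begin{corollary}[{cf.\ \cite[Corollary 1.2]{BCC}}]
Suppose that $\mx A^N$ is independent of $(X,\tilde X)$ and converges strongly to a tuple $\mx a$ free from $(x,\tilde x)$. Then for all $t_1,\dots,t_k\ge0$, the tuple $(\mx A^N,G^N_{t_j},(G^N_{t_j})^{-1})_{j\le k}$ converges strongly to $(\mx a,g_{t_j},g_{t_j}^{-1})_{j\le k}$.
\end{corollary}

\begin{proof}
By the triangle inequality, Lemma \ref{l.Ito} holds for the integrator $B=\alpha X+\beta\tilde X$ with the constant $K'=(|\alpha|+|\beta|)^2K$. The process $W_t=e^{-\zeta t/2}G_t$ solves the linear equation $dW=W\,dB$, so its moments are locally bounded and $\nn{W_t}^2\le2+2K'\int_0^t\nn{W_s}^2\,ds$. Hence $\nn{W_t}^2\le2e^{2K't}$. By Markov's inequality and Borel--Cantelli, $\limsup_N\|G^N_t\|$ is almost surely at most a deterministic constant. With $2e^{2K'T}$ in place of $e^T$, the proof of Proposition \ref{p.Euler} bounds the error of the Euler scheme for $W$ by $O(\sqrt\delta)$, uniformly in $N$, and likewise in the free case. By It\^o's formula, $(G^{-1})^*$ and $(g^{-1})^*$ solve the same equations with $(-\bar\alpha,-\bar\beta)$ in place of $(\alpha,\beta)$, so these bounds cover the inverses too. The proof of Theorem \ref{t.main} now applies, using the increments of both $X$ and $\tilde X$.
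\end{proof}

\end{document}
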